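\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\usepackage[letterpaper,margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand\RS{{\mathrm{RS}}}
\newcommand\ORS{{\mathrm{ORS}}}
\newcommand\eps{\varepsilon}
\newcommand\bits{\{0,1\}}

\title{From ordered to unordered Ruzsa-Szemer\'edi graphs\\ without shrinking the matchings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Pratt \cite{pratt} showed that ordered Ruzsa-Szemer\'edi (ORS) graphs with $n^c$ matchings of size $\eps n$ yield Ruzsa-Szemer\'edi (RS) graphs with $n^{c(1-\delta)}$ matchings of size $\Theta(\eps^{1/\delta}n)$. The matchings shrink exponentially as $\delta\to0$, so at every fixed relative matching size this loses a power of $n$.

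We show that for $\eps>1/5$ the new matchings can instead have size $\eps' n$, for any $\eps'<1/4$ and regardless of $\delta$. The constant $1/4$ is optimal. The exponent we obtain tends to $1-\delta$ as $c\to1$, so at the top exponent nothing is lost: if $\ORS(n,\eps n)\ge n^{1-o(1)}$ for one $\eps>1/5$, then $\RS(n,\eps' n)\ge n^{1-o(1)}$ for every $\eps'<1/4$.
\end{abstract}

\section{Introduction}
Behnezhad and Ghafari \cite{bg} and Assadi, Khanna, and Kiss \cite{akk} bounded the cost of maintaining an approximate maximum matching in a dynamic graph in terms of an ordered variant of the graphs of Ruzsa and Szemer\'edi \cite{rs}.

\begin{definition}
Let $G$ be an edge-disjoint union of matchings $M_1,\dots,M_t$ of size $r$. It is an $(r,t)$-$\RS$ graph if no edge of $M_i$ has both ends in $V(M_j)$ when $j\neq i$. It is an $(r,t)$-$\ORS$ graph if this holds when $j<i$. We write $\RS(n,r)$ and $\ORS(n,r)$ for the largest possible $t$ on $n$ vertices, rounding $r$ up if it is not an integer.
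\end{definition}

For fixed $\eps<1/4$, both $\RS(n,\eps n)$ and $\ORS(n,\eps n)$ are at least $n^{\Omega(1/\log\log n)}$ \cite{fln,gkk} and are $o(n)$ \cite{rs,bg}. Fox, Huang, and Sudakov \cite{fhs} proved that $\RS(n,\eps n)=O(n/\log n)$ for $\eps>1/5$, and that $\RS(n,n/4)=O(\log n)$; the latter bound was recently sharpened in \cite{jxlx}. As far as we know, there is no $\eps<1/4$ for which it has been decided whether either function is $n^{1-o(1)}$.

Every RS graph is an ORS graph. Answering a question of \cite{bg}, Pratt proved a partial converse.

\begin{theorem}[\cite{pratt}]\label{old}
Fix $\delta>0$. The bound $\ORS(n,\eps n)\ge\Omega(n^c)$ implies $\RS(n,\Theta(\eps^{1/\delta}n))\ge\Omega(n^{c(1-\delta)})$.
\end{theorem}

This leaves open that $\ORS(n,\eps n)=n^{1-o(1)}$ for all $\eps<1/4$, while $\RS(n,\eps n)\le n^{1-\Omega_\eps(1)}$ for all $\eps>0$. We rule this out by making the matching size independent of $\delta$.

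\begin{theorem}\label{main}
For all $\eps\in(1/5,1/4)$, $\eps'\in(0,1/4)$ and $\delta>0$ there is a constant $C$ with the following property. If $0<c\le1$ and $\ORS(n,\eps n)\ge\Omega(n^c)$, then
\[
\RS(n,\eps' n)\ge\Omega(n^{c'}),\qquad\text{where}\quad c'=\frac{c(1-\delta)}{1+C(1-c)}.
\]
\end{theorem}

By \cite{fhs}, the conclusion is false for $\eps'=1/4$. Since $C$ does not depend on $c$, we may let $c\to1$ and then $\delta\to0$.

\begin{corollary}\label{cor}
Fix $\eps\in(1/5,1/4)$. The following are equivalent.
\begin{enumerate}
\item $\ORS(n,\eps n)=n^{1-o(1)}$.
\item $\RS(n,\eps n)=n^{1-o(1)}$.
\item $\RS(n,\eps' n)=n^{1-o(1)}$ for every fixed $\eps'\in(0,1/4)$.
\end{enumerate}
\end{corollary}

The corollary also transfers upper bounds. Any power saving for $\RS(n,0.249n)$, however small, gives a power saving for $\ORS(n,\eps n)$ for each $\eps>1/5$ and infinitely many $n$. To draw this conclusion from Theorem~\ref{old}, one needs a saving of more than $n^{\delta}$ at matching size $\Theta(\eps^{1/\delta}n)$.

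The ideal statement would be that $\RS(n,\eps n)\ge\ORS(n,\eps n)^{1-o(1)}$ for every $\eps<1/4$, and we fall short of it. We prove it only when $\eps>1/5$ and $\ORS(n,\eps n)=n^{1-o(1)}$. When $c$ is not close to $1$, Theorem~\ref{main} gives much larger matchings than Theorem~\ref{old} but a smaller exponent.

For the proof, think of a matching $M_j$ as a test applied separately to the two ends of an edge. An edge of $M_i$ must fail at one end unless $j=i$, and we want almost half of the vertices to pass. Section~\ref{sec:red} constructs tests that almost every vertex passes, and that reduce the comparison of $i$ with $j$ to a comparison of two much shorter strings. There are several candidates for this pair of strings, and a single vertex does not determine which one is relevant. Using one graph per candidate would be too expensive. Section~\ref{sec:box} shows that a dense ORS graph gives tests that depend mostly on a very short part of each vertex, and in Section~\ref{sec:main} we replicate only that part for each candidate.

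From now on we assume the hypothesis of Theorem~\ref{main} and put $\theta=(1-c)/c$. Logarithms are to base $2$, and closeness of distributions is measured in total variation. Named constants do not depend on $c$. Terms written $o(\cdot)$, and the meaning of ``large'', may depend on all fixed parameters.

\section{Shortening the labels}\label{sec:red}

We use the product construction behind Theorem~\ref{old}.

\begin{lemma}[{\cite[Lemma 2.1]{pratt}}]\label{product}
$\RS(n^k,r^k)\ge\ORS(n,r)^{k-1}/k$ for all positive integers $n,r,k$.
\end{lemma}

\begin{definition}
A \emph{reduction} from $m$ bits to $s$ bits, with key length $\ell$ and error $\tau$, consists of a finite set $\Omega$, maps $f_\omega:\bits^m\to\bits^s$ for $\omega\in\Omega$, and, for each $i\in\bits^m$, sets $A_i,B_i\subseteq\bits^\ell$ and a distribution $D_i$ on triples $(x,y,\omega)\in\bits^\ell\times\bits^\ell\times\Omega$. We require:
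\begin{enumerate}
\item[(R1)] $A_i$ and $B_i$ have density at least $1-\tau$, and under $D_i$ each of $x$ and $y$ is $\tau$-close to uniform.
\item[(R2)] If $(x,y,\omega)$ is in the support of $D_i$, $x\in A_i\cap A_j$, $y\in B_i\cap B_j$, and $f_\omega(j)=f_\omega(i)$, then $j=i$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{reduction}
Let $\delta,\rho,\tau\in(0,1)$. For all large $m$ there is a reduction from $m$ bits to $\lceil\rho m\rceil$ bits with key length at most $(1+\delta)^2m/c$ and error $\tau$, in which $|\Omega|$ is bounded in terms of $\eps,\delta,\rho,\tau$.
\end{lemma}

The key will consist of many vertices of an RS graph, one for each symbol of an encoding of $i$. Only a small fraction of them lie in the required matching. We use the space occupied by the others to store the key of the next level of a recursion.

\begin{proof}
Choose $k\ge2$ with $k/(k-1)\le1+\delta$, and set $\alpha=\eps^k$ and $\kappa=k/(c(k-1))$. Choose $g_0$ with $(1-\alpha/2)^{g_0}<\rho$, and then $0<\zeta\le\alpha/28$ with $(1+7\zeta)^{g_0}<1+\delta$. We show by induction on $g$ that, for every $\tau>0$ and all large $m$, there is a reduction from $m$ bits with error $\tau$,
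\begin{equation}\label{ind}
\ell\le\kappa(1+7\zeta)^g m+o(m),\qquad s\le(1-\alpha/2)^g m+o(m),
\end{equation}
and $|\Omega|$ bounded in terms of $\zeta,g,\tau$. The lemma follows by taking $g=g_0$ and padding the outputs of the $f_\omega$. For $g=0$, take $\ell=0$ and a single map, the identity. Assume the claim for $g$; we prove it for $g+1$.

\medskip\noindent\emph{Ingredients.}
Call $R\subseteq[N]$ \emph{balanced} if $\bigl||R|-\alpha N\bigr|\le\zeta N$. Fix a large $N=N(\zeta,\tau)$ so that a binomial random subset of $[N]$ of density $\alpha+o(1)$ is balanced with probability at least $1-\tau/2$. Encode $j\in\bits^m$ as $(j_1,\dots,j_N)\in\mathbb F_{2^b}^N$ by a Reed--Solomon code of dimension $\lceil(1-4\zeta)N\rceil$, with $b$ as small as possible. Distinct codewords differ in more than $4\zeta N$ places, and $Nb\le m/(1-4\zeta)+O(1)$.

By Lemma~\ref{product} there is an RS graph on the vertex set $\mathbb Z_n$, with $n$ a power of two and $\log n=\kappa b+O(1)$, that has matchings $M_a$ of size $\lfloor\alpha n/2\rfloor$ indexed by $a\in\mathbb F_{2^b}$. Let $\alpha'=\alpha+o(1)$ be the density of the sets $V(M_a)$.

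Let $S$ be a power of two in $[m^2,2m^2]$. By Hoeffding's inequality and a union bound over the $2^{O(m)}$ pairs $(u,a)$, there are $e_1,\dots,e_S\in\mathbb Z_n$ such that
\begin{equation}\label{sampler}
\Bigl|\Pr_{q\in[S]}\bigl[u+e_q\in V(M_a)\bigr]-\alpha'\Bigr|\le m^{-1/3}\qquad\text{for all }u\in\mathbb Z_n,\ a\in\mathbb F_{2^b}.
\end{equation}
A \emph{cell} is a pair $(u,q)\in\mathbb Z_n\times[S]$. It is \emph{active} for $a$ if $u+e_q\in V(M_a)$.

Finally, the induction hypothesis gives a reduction from $m'=\lfloor(1-\alpha+\zeta)N\rfloor b$ bits with error $\tau'=\tau/2^{N+2}$. Denote its data by $\ell',\Omega',f',A',B',D'$.

\medskip\noindent\emph{Construction.}
A key $x$ consists of $N$ cells $(u_r,q_r)$ and a string $z$ of length
\[
\max\bigl\{0,\lceil\ell'-(1-\alpha-\zeta)N\log n\rceil\bigr\}.
\]
For balanced $R$, let $x^R$ be the first $\ell'$ bits of the concatenation of $(u_r)_{r\notin R}$ and $z$. Let $j^R$ be the concatenation of $(j_r)_{r\notin R}$, padded with zeros to $m'$ bits. Put $x$ in $A_j$ if
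\begin{itemize}
\item the set of $r$ for which the $r$th cell is active for $j_r$ is balanced, and
\item $x^R\in A'_{j^R}$ for \emph{every} balanced $R$.
\end{itemize}
Define $B_j$ in the same way from $B'$. Let $\Omega$ consist of the pairs $\omega=(R,\omega')$ with $R$ balanced and $\omega'\in\Omega'$, and set $f_\omega(j)=f'_{\omega'}(j^R)$.

To sample from $D_i$, first draw a binomial subset $R\subseteq[N]$ of density $\alpha'$, conditioned on being balanced. Independently for each $r\in R$, draw a uniform oriented edge $(v,v')$ of $M_{i_r}$ and uniform $q,q'\in[S]$. Let the $r$th cells of $x$ and $y$ be $(v-e_q,q)$ and $(v'-e_{q'},q')$. Next draw $(x^R,y^R,\omega')$ from $D'_{i^R}$. In both keys, fill the remaining bits of $(u_r)_{r\notin R}$ and $z$ uniformly. Lastly, in both keys and for each $r\notin R$, choose $q_r$ uniformly among the values that make the cell inactive for $i_r$. Output $(x,y,(R,\omega'))$.

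\medskip\noindent\emph{Property (R1).}
If $x$ is uniform then so is each $x^R$. Hence $A_j$ has density at least $1-\tau/2-2^N\tau'\ge1-\tau$, and so does $B_j$.

In a uniform key, the positions $r$ whose cell is active for $i_r$ form a binomial set of density $\alpha'$. Given this set, the cells and $z$ are independent, and the active cells are distributed exactly as under $D_i$. In an inactive cell, $u_r$ is $o(1)$-close to uniform by \eqref{sampler}, and $q_r$ is uniform among the values making it inactive. Thus under $D_i$ each key is within $\tau/2+\tau'+o(1)\le\tau$ of uniform.

\medskip\noindent\emph{Property (R2).}
Suppose its assumptions hold with $\omega=(R,\omega')$. Property (R2) of the inner reduction gives $j^R=i^R$. So for $r\notin R$ we have $j_r=i_r$, and the $r$th cells of both keys are inactive for $j_r$. Each key has at least $(\alpha-\zeta)N$ cells active for the symbols of $j$, while $|R|\le(\alpha+\zeta)N$. Therefore, for all but at most $4\zeta N$ positions $r\in R$, the cells of both keys are active for $j_r$. At such a position an edge of $M_{i_r}$ has both ends in $V(M_{j_r})$, so $j_r=i_r$. The two codewords differ in at most $4\zeta N$ places, and hence $j=i$.

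\medskip\noindent\emph{Lengths.}
Since $\log S=o(m)$, the key length is at most
\[
\max\{N\log n,\ (\alpha+\zeta)N\log n+\ell'\}+o(m)\le\kappa(1+7\zeta)^g(1+2\zeta)Nb+o(m).
\]
Our choice of $\zeta$ gives $(1+2\zeta)/(1-4\zeta)\le1+7\zeta$ and $(1-\alpha+\zeta)/(1-4\zeta)\le1-\alpha/2$. This proves \eqref{ind} for $g+1$.
\end{proof}

\section{Boxes from dense ORS graphs}\label{sec:box}

\begin{definition}
A \emph{boxed system} with \emph{density} $p$ and \emph{fill} $\lambda$ consists of finite sets $H,X$ and, for each index $j$,
\begin{itemize}
\item a \emph{box} $P_j\subseteq H$ of size $p|H|$,
\item a \emph{core} $U_j\subseteq P_j\times X$ of size $\lambda|P_j||X|$, and
\item a permutation $\pi_j$ of $P_j\times X$,
\end{itemize}
such that $v\in U_i\cap U_j$ and $\pi_i(v)\in U_j$ together imply $j=i$. In an \emph{ordered} boxed system the indices are integers, and we only require the conclusion $j\ge i$.
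\end{definition}

We want $H$ to be small and the fill to be close to $1$. The next lemma is where $\eps>1/5$ is used.

\begin{lemma}\label{containers}
There are $\lambda_0>2/3$ and $\eta>0$, depending only on $\eps$, such that the following holds. Every $n$-vertex $(\lceil\eps n\rceil,t)$-$\ORS$ graph with $t$ large gives an ordered boxed system with $\Omega(t)$ indices, density at least $\eta$, fill at least $\lambda_0$, $|X|\le t$, and $|H|=O((n/t)\log n)$.
\end{lemma}

\begin{proof}
Let $a=2\lceil\eps n\rceil/n\ge2\eps$. Since $\eps>1/5$, we can fix $\lambda_0$ with $2/3<\lambda_0<2\eps/(1-2\eps)<1$. Then fix $\eta>0$, depending only on $\eps$, with
\begin{equation}\label{eta}
(a-6\eta)-\lambda_0(1-a+4\eta)\ge2\eta.
\end{equation}

\medskip\noindent\emph{Two intervals with similar degrees.}
For an interval $J\subseteq[t]$, let $d_J(v)$ be the fraction of $j\in J$ with $v\in V(M_j)$. Let $Q=\lceil4/\eta^4\rceil$, and discard $O(1)$ matchings so that $2^Q$ divides $t$. For $0\le q\le Q$, split $[t]$ into $2^q$ equal intervals, and let $\Phi_q\in[0,1]$ be the mean of $d_J(v)^2$ over these intervals and all vertices. Then $4(\Phi_{q+1}-\Phi_q)$ is the mean of $(d_J(v)-d_{J'}(v))^2$, where $J$ and $J'$ are the earlier and later halves of an interval at level $q$. Some $q<Q$ has $\Phi_{q+1}-\Phi_q\le\eta^4/4$. By Cauchy--Schwarz, there are intervals $J$ and $J'$ of a common length $T=\Omega(t)$, with $J$ before $J'$, such that $d=d_J$ and $d'=d_{J'}$ satisfy
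\[
\sum_v|d(v)-d'(v)|\le\eta^2n.
\]

\medskip\noindent\emph{A small set of neighbors.}
Let $G'=\bigcup_{i\in J'}M_i$. It has $Tan/2$ edges, and $v$ has degree $Td'(v)$ in it. Call $v$ \emph{heavy} if $d'(v)\ge\eta$. At most $\eta Tn$ edges of $G'$ have an end that is not heavy. For heavy $v$, let $\bar d(v)$ be the mean of $d$ over its neighbors in $G'$. Then
\[
\sum_{v\text{ heavy}}\bar d(v)
\ \ge\ \frac1T\sum_{v\text{ heavy}}\ \sum_{z\sim v}\frac{d'(z)}{d'(v)}-\frac1\eta\sum_z|d(z)-d'(z)|
\ \ge\ (a-3\eta)n,
\]
because an edge with two heavy ends contributes at least $2$ to the double sum.

As $0\le d\le1$, at least an $\eta$ fraction of the neighbors $z$ of a heavy vertex $v$ satisfy $d(z)\ge\bar d(v)-\eta$. There are thus at least $\eta^2T$ of them. By random sampling, some set $Z$ of at most $2n\ln n/(\eta^2T)$ vertices contains such a neighbor $z(v)$ for every heavy $v$. Consequently
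\begin{equation}\label{mass}
\sum_{v\text{ heavy}}\bigl(1-d(z(v))\bigr)\le(1-a+4\eta)n.
\end{equation}

\medskip\noindent\emph{The boxes.}
Group the heavy vertices by $z(v)$. Cut each group into blocks of size $L=\lceil\eta^3T/(2\ln n)\rceil$, leaving at most $|Z|(L-1)\le\eta n$ vertices over in total. Delete these and all vertices that are not heavy. Let $H$ be the set of blocks and $X=[L]$, and identify the remaining vertices with $H\times X$. The bounds on $|H|$ and $|X|$ follow.

For $j\in J$, let $P_j$ be the set of blocks whose common value $z(v)$ lies outside $V(M_j)$. Let $U_j$ be the set of ends of the surviving edges of $M_j$. The edge from $v$ to $z(v)$ belongs to a matching later than $M_j$, so its ends cannot both lie in $V(M_j)$. Hence $U_j\subseteq P_j\times X$.

By \eqref{mass}, the mean of $|P_j|L$ over $j\in J$ is at most $(1-a+4\eta)n$. The sum of $d$ over the deleted vertices is at most $3\eta n$, so the mean of $|U_j|$ is at least $(a-6\eta)n$. By \eqref{eta}, at least $\eta T$ indices satisfy
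\[
|U_j|\ge\lambda_0|P_j|L+\eta n.
\]
For these indices $|P_j|L\ge|U_j|\ge\eta n$, so $|P_j|\ge\eta|H|$. Keep those with the most common value of $\lceil|P_j|L/(\eta n)\rceil$. Enlarge their boxes to the size of the largest one, which adds fewer than $\eta n/L$ blocks to each. Delete edges until their cores have the size of the smallest one. The fill is then at least $\lambda_0$.

Let $\pi_j$ swap the ends of each remaining edge of $M_j$ and fix the rest of $P_j\times X$. The required implication is the ORS property.
\end{proof}

A fill above $2/3$ can be amplified. It is important that the constant $C_0$ below does not depend on $\tau$.

\begin{lemma}\label{boxed}
There is $C_0=C_0(\eps)\ge1$, and for each $\tau>0$ there is $p_0=p_0(\eps,\tau)>0$, such that for all large $s$ there is a boxed system indexed by $\bits^s$ with density at least $p_0$, fill at least $1-\tau$, and
\[
\log|X|\le C_0s+o(s),\qquad\log|H|\le C_0\theta s+o(s).
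\]
\end{lemma}

\begin{proof}
Given a system with fill $\lambda>\mu>2/3$, define its $M$th \emph{power} on $H^M$ and $X^M$ as follows. For a tuple $j=(j_1,\dots,j_M)$ of indices, take the product of the boxes and the product of the permutations. Let $U_j$ consist of those $v\in\prod_r(P_{j_r}\times X)$ that have $v_r\in U_{j_r}$ for at least $\mu M$ values of $r$. The new density is $p^M$, and the new fill is at least $1-e^{-2(\lambda-\mu)^2M}$.

Suppose that $v\in U_i\cap U_j$ and $\pi_i(v)\in U_j$. Each of these three memberships holds in at least $\mu M$ coordinates, so all three hold in at least $(3\mu-2)M$ coordinates. In each of those, $j_r=i_r$, or $j_r\ge i_r$ if the system is ordered.

Start from the system of Lemma~\ref{containers} with $t=\Theta(n^c)$, and number its indices in order as $1,\dots,t_1$. We proceed in three steps.
\begin{enumerate}
\item Take the $M_0$th power with $\mu=(\lambda_0+2/3)/2$, keeping only the tuples $(j,\dots,j)$. For a suitable $M_0=M_0(\eps)$, this is an ordered system with fill at least $0.95$.
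\item Take the product of two copies of the result, with products as cores, keeping only the pairs $(j,t_1+1-j)$. The first factor forces $j\ge i$ and the second forces $j\le i$. This is a boxed system with fill at least $0.9$.
\item Take the $M$th power of this system with $\mu=0.8$, where $M=M(\tau)$ is a multiple of $3$ large enough that the fill is at least $1-\tau$. Keep the tuples in a Reed--Solomon code of length $M$ and dimension $M/3$ over a field of size between $t_1/2$ and $t_1$. Distinct codewords agree in fewer than $M/3<(3\mu-2)M$ places, so this is again a boxed system.
\end{enumerate}
There are at least $2^s$ indices for some $n$ with $c\log n=3s/M+O(1)$. In total we used $2M_0M$ copies of the original $H$ and $X$. The lemma follows with $C_0=6M_0$ and $p_0=\eta^{2M_0M}$.
\end{proof}

\section{RS graphs with matchings of size almost $n/4$}\label{sec:main}

We now build a single test that can compare $f_\omega(j)$ with $f_\omega(i)$ for any $\omega$. The number of copies of $X$ that it uses does not depend on $|\Omega|$.

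\begin{lemma}\label{select}
Let $\gamma\in(0,1/2)$ and let $\Omega$ be a finite set. There are constants $C_1=C_1(\eps,\gamma)\ge1$ and $C_2=C_2(\eps,\gamma,|\Omega|)$ such that the following holds for all large $s$ and all maps $f_\omega:I\to\bits^s$, $\omega\in\Omega$. There are a set $W$ with $\log|W|\le(C_1+C_2\theta)s+o(s)$, subsets $A^*_i,B^*_i\subseteq W$ for $i\in I$, and distributions $D^*_{i,\omega}$ on $A_i^*\times B_i^*$, such that:
\begin{enumerate}
\item[(S1)] $A^*_i$ and $B^*_i$ have density at least $1/2-\gamma$, and the marginals of $D^*_{i,\omega}$ are $\gamma$-close to uniform on them.
\item[(S2)] If the support of $D^*_{i,\omega}$ meets $A^*_j\times B^*_j$, then $f_\omega(j)=f_\omega(i)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $d=\lceil2/\gamma\rceil$. Choose $\Delta$ large in terms of $\gamma$, and then $\tau$ small in terms of $\gamma$, $\Delta$ and $|\Omega|$. Take the boxed system of Lemma~\ref{boxed}, let $p\ge p_0$ be its density, and set
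\[
w=\lceil\Delta/p\rceil,\qquad z=w|\Omega|,\qquad K=\lceil2^z(\ln2)/d\rceil.
\]
Note that $z\ge\Delta$, $\Delta\le wp\le2\Delta$, and $K\le2^z-1$.

\medskip\noindent\emph{Boards.}
A \emph{board} consists of one element $x\in X$ and $K$ rows of $z$ slots. Each row has $w$ slots of each \emph{type} $\omega\in\Omega$, and each slot holds a pair $(\sigma,h)\in\bits\times H$. The following notions are relative to an index $j\in I$.
\begin{itemize}
\item A slot of type $\omega$ is \emph{armed} if $h\in P_{f_\omega(j)}$. Its \emph{value} is $\sigma$ if it is armed, and $1-\sigma$ otherwise.
\item A row is \emph{full} if all its values are $1$. Let $E_j$ be the set of boards with no full row, and $F_j$ the set of boards with exactly one.
\item A slot is \emph{critical} if it is armed and all other slots in its row have value $1$.
\item A board is \emph{clean} if $(h,x)\in U_{f_\omega(j)}$ for each critical slot, where $\omega$ is the type of the slot and $(\sigma,h)$ is its content.
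\end{itemize}
In a uniform board the values are independent fair bits. Independently of them and of each other, the slots are armed with probability $p$.

A uniform board of $E_j$, or of $F_j$, has on average at most $|\Omega|wp\,(1+K/(2^z-1))\le4\Delta|\Omega|$ critical slots. Given all values and the set of armed slots, the pair $(h,x)$ at an armed slot of type $\omega$ is uniform on $P_{f_\omega(j)}\times X$. So all but a $4\Delta|\Omega|\tau$ fraction of each of $E_j$ and $F_j$ is clean.

\medskip\noindent\emph{Moves.}
An \emph{$(i,\omega)$-move} takes a board in $E_i$ and a slot of type $\omega$ that is critical for $i$. This slot has value $0$, so $\sigma=0$. The move sets $\sigma=1$ and replaces $(h,x)$ by $\pi_{f_\omega(i)}(h,x)$. The slot stays armed, so the new board is in $F_i$. Conversely, a board in $F_i$ arises from exactly one move for each armed slot of type $\omega$ in its full row.

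Thus the number of moves leaving a uniform board of $E_i$ has law $\mathrm{Bin}(K,wp/(2^z-1))$, and the number entering a uniform board of $F_i$ has law $\mathrm{Bin}(w,p)$. Both means are at least $\Delta/(2d)$. A binomial variable $Y$ satisfies $\mathbb E|Y/\mathbb EY-1|\le(\mathbb EY)^{-1/2}$. Hence the two ends of a uniformly random $(i,\omega)$-move are $\sqrt{d/\Delta}$-close to uniform on $E_i$ and on $F_i$.

\medskip\noindent\emph{Construction.}
Let $W$ be the set of $d$-tuples of boards. Then
\[
\log|W|=d\log|X|+dKz(1+\log|H|).
\]
Since $Kz$ is bounded in terms of $\eps,\gamma,|\Omega|$, this has the claimed form with $C_1=dC_0$. Let $A^*_j$ and $B_j^*$ consist of the tuples in
\[
E_j^d\qquad\text{and}\qquad(E_j\cup F_j)^d\setminus E_j^d,
\]
respectively, all of whose boards are clean for $j$.

To sample from $D^*_{i,\omega}$, draw a uniform tuple in $(E_i\cup F_i)^d\setminus E_i^d$ and let $R\subseteq[d]$ be the set of its coordinates that lie in $F_i$. We generate a pair of tuples, independently in each coordinate. In a coordinate of $R$, they are the start and the end of a uniform $(i,\omega)$-move. In any other coordinate, they are the same uniform board of $E_i$. Finally, condition on all boards of both tuples being clean for $i$.

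\medskip\noindent\emph{Property (S1).}
The density of $E_i^d$ is $(1-2^{-z})^{Kd}$, which tends to $1/2$ as $\Delta\to\infty$. A board has two or more full rows with probability at most $(K2^{-z})^2\le1/d^2$. So $(E_i\cup F_i)^d$ has density at least $1-1/d\ge1-\gamma/2$.

Put $\xi=d\bigl(\sqrt{d/\Delta}+4\Delta|\Omega|\tau\bigr)$. Before the conditioning, the two marginals are $\xi$-close to uniform on $E_i^d$ and on $(E_i\cup F_i)^d\setminus E_i^d$. Requiring clean boards removes at most a $\xi$ fraction of each set. After the conditioning, the marginals are therefore $O(\xi)$-close to uniform on $A_i^*$ and $B_i^*$. Our choices of $\Delta$ and $\tau$ make $\xi$ as small as needed.

\medskip\noindent\emph{Property (S2).}
Suppose a pair in the support lies in $A^*_j\times B^*_j$. In some coordinate the first board is in $E_j$ and the second is in $F_j$. They differ, so they are related by an $(i,\omega)$-move. Let $v=(h,x)$ be the pair on which it acts. Since the first board is clean for $i$, we have $v\in U_{f_\omega(i)}$.

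The move changes a single slot and creates a row that is full for $j$. So, relative to $j$, the other slots of that row have value $1$, and the value of the changed slot goes from $0$ to $1$. Its bit $\sigma$ also goes from $0$ to $1$. The slot is therefore armed, and hence critical, for $j$ in both boards. Both boards are clean for $j$, so $v$ and $\pi_{f_\omega(i)}(v)$ lie in $U_{f_\omega(j)}$. By the definition of a boxed system, $f_\omega(j)=f_\omega(i)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We may assume $\delta<1$. Let $\gamma=(1/4-\eps')/4$ and $\delta_1=\delta/5$. Let $\rho=\delta_1/C_1$, with $C_1=C_1(\eps,\gamma)$ from Lemma~\ref{select}. For large $m$, take the reduction given by Lemma~\ref{reduction} with parameters $\delta_1,\rho$ and error $\gamma$. Apply Lemma~\ref{select} to its maps $f_\omega$. Since $|\Omega|$ is bounded, $C_2$ is at most a constant $C=C(\eps,\eps',\delta)$.

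We build a bipartite graph whose two sides are copies of $V=\bits^\ell\times W$. For $i\in\bits^m$, draw $(x,y,\omega)$ from $D_i$ and then $(u,u')$ from $D^*_{i,\omega}$. Let $\Gamma_i$ be the set of possible outcomes $((x,u),(y,u'))$ that have $x\in A_i$ and $y\in B_i$. By (S2) and (R2), a pair in $\Gamma_i$ has its left end in $A_j\times A_j^*$ and its right end in $B_j\times B_j^*$ if and only if $j=i$. So any matchings $M_i\subseteq\Gamma_i$ of a common size form an RS graph.

By (R1), the random pair lies in $\Gamma_i$ with probability at least $1-4\gamma$. By (R1) and (S1), its ends are $2\gamma$-close to uniform on $\bits^\ell\times A_i^*$ and $\bits^\ell\times B_i^*$. Both of these sets have size at least $(1/2-\gamma)|V|$. If $\Gamma_i$ has a vertex cover of size $\nu$, it follows that
\[
1-4\gamma\le\frac{\nu}{(1/2-\gamma)|V|}+4\gamma,
\]
and so $\nu\ge(1/2-5\gamma)|V|$. By K\H{o}nig's theorem, $\Gamma_i$ contains a matching of at least this size. We obtain an RS graph on $n_m=2|V|$ vertices with $2^m$ matchings of size at least $(1/4-3\gamma)n_m$. For large $m$,
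\[
\log n_m\le\Bigl(\frac{(1+\delta_1)^2}{c}+\delta_1+C\theta+o(1)\Bigr)m\le\frac{1+\delta+C(1-c)}{c}\,m.
\]

Given a large $n$, choose the largest $m$ for which the right-hand side is at most $\log(\gamma n)$. Take $\lfloor n/n_m\rfloor$ disjoint copies of the graph, unite corresponding matchings, and add isolated vertices to reach $n$ vertices. The matchings have size at least $(1/4-3\gamma)(1-\gamma)n\ge\eps'n$. Their number is
\[
2^m=\Omega\bigl(n^{c/(1+\delta+C(1-c))}\bigr)\ge\Omega(n^{c'}).\qedhere
\]
\end{proof}

Several of the ingredients have precedents. The observation in Lemma~\ref{containers}, that one neighbor of $v$ excludes many matchings from containing $v$, comes from the upper bounds of \cite{fhs} and, in the ordered setting, \cite{bg}. The threshold $1/5$ already appears in \cite{fhs}. Step 2 of Lemma~\ref{boxed} is the case $k=2$ of Pratt's construction. Using concentration of measure so that a test passes almost always is in the spirit of \cite{ams}, and the rows of a board form the tribes function of Ben-Or and Linial \cite{bl}.

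\begin{thebibliography}{JXLX26}

\bibitem[AKK25]{akk}
Sepehr Assadi, Sanjeev Khanna, and Peter Kiss, \emph{Improved bounds for fully dynamic matching via ordered Ruzsa-Szemer\'edi graphs}, SODA 2025, pp.~2971--2990.

\bibitem[AMS13]{ams}
Noga Alon, Ankur Moitra, and Benny Sudakov, \emph{Nearly complete graphs decomposable into large induced matchings and their applications}, J. Eur. Math. Soc. \textbf{15} (2013), 1575--1596.

\bibitem[BG24]{bg}
Soheil Behnezhad and Alma Ghafari, \emph{Fully dynamic matching and ordered Ruzsa-Szemer\'edi graphs}, FOCS 2024, pp.~314--327.

\bibitem[BL85]{bl}
Michael Ben-Or and Nathan Linial, \emph{Collective coin flipping, robust voting schemes and minima of Banzhaf values}, FOCS 1985, pp.~408--416.

\bibitem[FHS17]{fhs}
Jacob Fox, Hao Huang, and Benny Sudakov, \emph{On graphs decomposable into induced matchings of linear sizes}, Bull. Lond. Math. Soc. \textbf{49} (2017), 45--57.

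\b
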